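\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{bbm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\Si}{\Sigma}
\newcommand{\sm}{\wedge}
\newcommand{\ot}{\otimes}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\BP}[1]{\mathrm{BP}\langle #1\rangle}
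\newcommand{\BPGL}[1]{\mathrm{BPGL}\langle #1\rangle}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\Def}[1]{\textbf{\boldmath #1}}

\begin{document}

\title{The dual motivic Steenrod algebra at all heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p$, Frankland and Spitzweck showed that the Milnor basis spans a retract of $\MM\F_p\sm\MM\F_p$, and Bachmann and Hopkins showed that it spans all of it. The spectrum $\MM\F_p$ is the case $n=-1$ of the truncated Brown--Peterson spectra $\BPGL{n}$. We extend the decomposition to every height: for $n\leq m$, the smash product $\BPGL{n}\sm\BPGL{m}$ is a direct sum of explicit finite modules, each built from the Milnor monomials of one weight. This holds over every base scheme of characteristic $p$, and over every base scheme if $p$ is odd. The proof also splits the classical spectrum $\BP{n}\sm\BP{n}$ for all $n$ and $p$.
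\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To compute with a ring spectrum $E$, one needs to know its cooperations $E\sm E$ as an $E$-module. For mod $p$ homology this module is free on the Milnor basis, and Voevodsky conjectured the same for mod $p$ motivic cohomology \cite[Conjecture~4]{Voe02}. The case of a base of characteristic $p$ was settled only recently. In this paper we show that the resulting decomposition is the first of an infinite family, with one member for each chromatic height.

\subsection*{Dual motivic Steenrod algebra}

The dual Steenrod algebra contains classes $\xi_i$ ($i\geq1$) of bidegree $(2p^i-2,p^i-1)$ and $\tau_i$ ($i\geq0$) of bidegree $(2p^i-1,p^i-1)$. A \emph{Milnor monomial} is a monomial $\omega$ in these classes which is squarefree in the $\tau_i$. Together the Milnor monomials define a map of $\MM\F_p$-modules
\begin{equation}\label{eq:Psi}
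\Psi\colon\bigoplus_\omega\Si^{\abs{\omega}}\MM\F_p\longrightarrow\MM\F_p\sm\MM\F_p.
\end{equation}
Over fields of characteristic different from $p$, this map is an isomorphism by work of Voevodsky \cite{Voe03,Voe10} and of Hoyois, Kelly, and {\O}stv{\ae}r \cite{HKO17}. Over fields of characteristic $p$, Frankland and Spitzweck constructed a retraction of $\Psi$ \cite[Theorem~1.1]{FS}. Bachmann and Hopkins have now proved that $\Psi$ is an isomorphism over every scheme, for Spitzweck's version \cite{Spi18} of motivic cohomology. They deduce the Hopkins--Morel isomorphism $\MGL/(a_1,a_2,\ldots)\cong\MM\Z$, where the $a_i$ generate the Lazard ring \cite[\S1.2]{BH26}.

\subsection*{Truncated Brown--Peterson spectra}

Killing only some of the generators gives the spectra
\[
\BPGL{n}=\MGL_{(p)}/(a_i: i\neq p-1,p^2-1,\ldots,p^n-1),\qquad n\geq0.
\]
Thus $\BPGL{0}\cong\MM\Z_{(p)}$, and one puts $\BPGL{-1}=\BPGL{0}/p\cong\MM\F_p$. For $n\geq0$ the cooperations of $\BPGL{n}$ are not free. The analogue of \eqref{eq:Psi} is a decomposition into \emph{finite} modules.

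Give $\xi_i$ and $\tau_i$ the \emph{weight} $p^i$ for $i\geq1$, give $\tau_0$ the weight $0$, and extend additively to monomials. (We never use this word for the second motivic degree.) In Definition~\ref{def:N} we write down finite $\MGL_{(p)}$-modules $N^m_\nu$ for $m\geq-1$ and $\nu\geq0$. The module $N^m_\nu$ has one cell of bidegree $\abs{\omega}$ for each Milnor monomial $\omega$ of weight $\nu$ that involves none of $\tau_0,\ldots,\tau_m$. The following theorems are special cases of Theorem~\ref{thm:Main} and its classical counterpart.

\begin{theorem}\label{thm:IntroCharP}
Let $S$ be a base scheme of characteristic $p>0$, and let $-1\leq n\leq m$. There is an isomorphism of $\BPGL{n}$-modules over $S$
\begin{equation}\label{eq:PsiNM}
\Psi_{n,m}\colon\bigoplus_{\nu\geq0}\BPGL{n}\sm_{\MGL}N^m_\nu\xrightarrow{\ \cong\ }\BPGL{n}\sm\BPGL{m}.
\end{equation}
\end{theorem}

For $n=m=-1$, the two sides of \eqref{eq:PsiNM} are the two sides of \eqref{eq:Psi}. That case is the theorem of Bachmann and Hopkins, which we use and do not reprove. The extension to higher heights is not confined to characteristic $p$.

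\begin{theorem}\label{thm:IntroGeneral}
Let $-1\leq n\leq m$.
\begin{enumerate}
\item If $p$ is odd, there is an isomorphism of $\MGL$-modules \eqref{eq:PsiNM} over every base scheme.
\item For every prime $p$, there is an isomorphism of classical $\BP{n}$-modules
\[
\bigoplus_{\nu\geq0}\BP{n}\sm_{\MU}N^m_\nu\cong\BP{n}\sm\BP{m},
\]
where the finite $\MU_{(p)}$-modules $N^m_\nu$ are defined by the same formulas.
\end{enumerate}
\end{theorem}

The generators $a_i$ may be chosen arbitrarily, and independently for the two smash factors. The condition $n\leq m$ cannot be dropped: for $0\leq m<n$ there is no decomposition of this kind (Proposition~\ref{pr:Sharp}).

\subsection*{Strategy of the proof}

The smash product with $\BPGL{m}$ is a Koszul complex on the right units $\eta_R(v_k)$, $k>m$. These elements are not homogeneous for the weight. We compare them with the coordinates $r_k$ of multiplication by $p$ on the group of $p$-typical curves, which are homogeneous. The modules $N^m_\nu$ are the weight components of the Koszul complex on the $r_k$.

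We show that a change of variables carries one system of equations into the other over a flat extension, in which $p$ and the $v_i$ have acquired roots. The extension is free as a module, so we can project back to the original ring. The projection is not multiplicative, but it yields an isomorphism of Koszul complexes. Passing to a larger ring and retracting is also the plan of \cite{FS}, and roots of $p$ are used in \cite{AE25}. In those papers it is the base scheme that changes, whereas we change the coefficients.

\subsection*{Relation to Brown--Gitler spectra}

Splittings of this kind go back to Mahowald \cite{Mah81} for real connective $K$-theory and to Kane \cite{Kan81} for $\BP{1}$ at odd primes. Tatum treated $\BP{2}$, with a restriction on the prime \cite{Tat22}. Morris, Petersen, and Tatum obtained motivic splittings at heights $0$ and $1$ over several fields of characteristic different from $p$ \cite{MPT25}. At all heights, the decomposition by weight is known on mod $p$ homology; see \cite{Cul19}. We know of no earlier splitting of spectra for $n\geq3$, classical or motivic. Our comparison of Koszul complexes is close in spirit to the uniqueness theorem for $\BP{n}$ of Angeltveit and Lind \cite{AL17}, although the method is different.

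Two questions remain open here. In the classical splittings at low heights, the summands are induced from finite \emph{spectra} of Brown--Gitler type. Ours are induced from finite $\MGL$-modules, and we do not construct such spectra. Also, our motivic results at $p=2$ require a base of characteristic $2$; the restriction comes from Lemma~\ref{lem:Product}.

\subsection*{Organization}

Section~\ref{sec:Setup} collects what we need about $\MGL$-modules and Koszul objects. Section~\ref{sec:Curves} defines the modules $N^m_\nu$. The change of variables is Proposition~\ref{pr:Change} in Section~\ref{sec:Covers}. Theorems~\ref{thm:IntroCharP} and~\ref{thm:IntroGeneral} follow in Section~\ref{sec:Splitting}, and Section~\ref{sec:Sharp} treats the range $m<n$. The main estimate behind the change of variables is postponed to Section~\ref{sec:Division}.

\section{Setup and conventions}\label{sec:Setup}

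\subsection{Modules over algebraic cobordism}

Fix a prime $p$. Base schemes are Noetherian of finite Krull dimension, and $\SH(S)$ is the $\infty$-category of motivic spectra over $S$. From now on, $\MGL$ and the Lazard ring $L$ are localized at $p$. We grade $L$ so that $L_d$ maps to $\pi_{2d,d}\MGL$, and write $L_+$ for the ideal of elements of positive degree.

We will need fractional Tate twists. Periodic cobordism $\bigoplus_{d\in\Z}\Si^{2d,d}\MGL$ is a $\Z$-graded $E_\infty$ ring spectrum \cite[\S16]{BH21}. Let $(\cM,\ot,\unit)$ be the category of modules over it in $\Q$-graded motivic spectra. The modules supported in integer gradings form a full symmetric monoidal subcategory, which we identify with the category of $\MGL$-modules. Shifting the grading gives a symmetric monoidal functor $d\mapsto\unit\{d\}$ from the discrete group $\Q$ to $\cM$, with $\unit\{d\}=\Si^{2d,d}\MGL$ for $d\in\Z$.

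\begin{notation}
For $M\in\cM$, put $M\{d\}=M\ot\unit\{d\}$ and $M_d=[\unit\{d\},M]$. Then $M_*$ is a $\Q$-graded $L$-module. Let $A$ be an $E_\infty$ algebra in $\cM$. For variables $z_i$ of any rational degrees, $A[z_1,z_2,\ldots]$ denotes the monoid algebra of the graded commutative monoid of monomials; it is again an $E_\infty$ algebra. For $g\in A_d$, we write $A/g$ for the cofiber of $g\colon A\{d\}\to A$. The quotient by a sequence is the tensor product over $A$ of the quotients by its terms.
\end{notation}

All elements and maps of graded objects below are homogeneous.

\begin{definition}
Let $B\to A_*$ be a map of graded $L$-algebras, and let $\mathsf M$ be a graded $B$-module which is free over $L$. An $A$-module $M$ \Def{realizes} $\mathsf M$ if we are given a $B$-linear map $\mathsf M\to M_*$ under which an $L$-basis of $\mathsf M$ induces an isomorphism $\bigoplus\unit\{d\}\to M$.
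\end{definition}

A matrix over $L$ defines a map between sums of the objects $\unit\{d\}$, compatibly with composition. In particular, the definition does not depend on the basis.

\begin{lemma}\label{lem:Realize}
Suppose that $M$ realizes $\mathsf M$, that $g\in B$ acts injectively on $\mathsf M$, and that $\mathsf M/g$ is free over $L$. Then $M/g$ realizes $\mathsf M/g$.
\end{lemma}

\begin{proof}
The map $\mathsf M\to(M/g)_*$ factors through $\mathsf M/g$. Multiply a basis of $\mathsf M$ by $g$, and complete the result to a basis of $\mathsf M$ by lifting a basis of $\mathsf M/g$. In these bases, $g\colon M\{\abs g\}\to M$ is the inclusion of a summand.
\end{proof}

Regard $\bP=\MGL\sm\MGL$ as an $E_\infty$ algebra in $\cM$ through its left factor. It realizes the ring $P=L[b_1,b_2,\ldots]$ classifying strict isomorphisms of formal group laws, compatibly with the right unit $\eta_R\colon L\to P$ \cite[\S6]{NSO09}.

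\subsection{Truncated Brown--Peterson spectra}

Our references for formal groups are \cite{Haz78} and \cite[Appendix~A2]{Rav04}. Let $F$ be the $p$-typification of the universal formal group law over $L$, with logarithm $\sum_{i\geq0}\ell_iT^{p^i}$. Its Hazewinkel parameters $v_k\in L_{p^k-1}$ are defined by
\begin{equation}\label{eq:Hazewinkel}
p\ell_k=\sum_{i=0}^{k-1}\ell_iv_{k-i}^{p^i},\qquad k\geq1,
\end{equation}
and we put $v_0=p$. Fix polynomial generators $a_i\in L_i$, and define $\BPGL{m}$ as in the introduction. After multiplying by units, which does not affect the quotients, we may assume that $a_{p^k-1}-v_k$ is decomposable. We call an index $i$ \Def{ordinary} if $i+1$ is not a power of $p$.

\begin{definition}
Let $m\geq0$. A $p$-typical formal group law over a graded $\Z_{(p)}$-algebra is \Def{truncated at height $m$} if its Hazewinkel parameters satisfy relations
\[
v_k=q_k(v_1,\ldots,v_m),\qquad k>m,
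\]
where $q_k$ is homogeneous of degree $p^k-1$ with coefficients in $\Z_{(p)}$.

An \Def{$\MGL$-ring} is an $\MGL$-module $E$ with a map $\unit\to E$ and a multiplication $E\ot E\to E$ for which this map is a two-sided unit up to homotopy. It is \Def{truncated at height $m$} if, for some such $q_k$, all the elements $v_k-q_k$ with $k>m$ map to zero in $E_*$.
\end{definition}

The quotient of $L$ by the generators killed in $\BPGL{n}$ is $\Z_{(p)}[v_1,\ldots,v_n]$. Hence $\BPGL{n}$, for any generators and any unital multiplication, is truncated at height $m$ whenever $n\leq m$.

\begin{proposition}\label{pr:Coefficients}
\begin{enumerate}
\item Over a field $\kk$, the group $\pi_{2d+c,d}\MGL$ is zero for $c<0$, is $L_d$ for $c=0$, and is a subquotient of $\kk^\times\ot L_{d+1}$ for $c=1$.
\item Over $\F_p$, we have $\pi_{*,*}\MGL=L$, and each $\BPGL{n}$ is an $E_\infty$ algebra over $\MGL$.
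\end{enumerate}
\end{proposition}

\begin{proof}
The Hopkins--Morel isomorphism \cite[\S1.2]{BH26} implies that the slices of $\MGL$ are $\Si^{2q,q}\MM\Z\ot L_q$ and that its slice spectral sequence converges; see \cite[Theorem~4.7]{Spi10} and the arguments of \cite[\S8]{Hoy15}. Part~(1) follows, because $H^{a,j}(\kk;\Z)$ vanishes for $a>j$ and for $j<0$.

By \cite{GL00} and \cite{Qui72}, the ring $H^{*,*}(\F_p;\Z_{(p)})$ is $\Z_{(p)}$. So $\pi_{*,*}\MGL=L$ over $\F_p$. The graded $E_\infty$ ring formed by the mapping spectra from the $\unit\{d\}$ to $\unit$ is therefore the discrete ring $L$. By Morita theory, the cellular $\MGL$-modules form the symmetric monoidal derived $\infty$-category of graded $L$-modules. There $\BPGL{n}$ is the quotient of $L$ by a regular sequence, which is a commutative algebra.
\end{proof}

\subsection{Koszul objects}

A \Def{filtered object} is a sequence $M^0\to M^1\to\cdots$. We use the Day tensor product, for which the colimit and the associated graded $\gr$ are symmetric monoidal. A filtered map is an isomorphism if it is so on $\gr$. Write $M(s)$ for the filtered object which is zero below $s$ and constant at $M$ from $s$ on, and identify $M$ with $M(0)$.

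\begin{notation}
For $g\in A_d$, let $\Kos_A(g)$ be the cofiber of $g\colon A\{d\}(1)\to A$. For a sequence $g=(g_1,g_2,\ldots)$, let $\Kos_A(g)$ be the tensor product over $A$ of the $\Kos_A(g_l)$. Its colimit is $A/(g_1,g_2,\ldots)$. Its associated graded is the free $A$-module on the exterior monomials in symbols $\theta_l$, where $\theta_l$ stands for a cell $\Si\unit\{\abs{g_l}\}$ in filtration $1$.
\end{notation}

\begin{lemma}\label{lem:Product}
Assume that $p$ is odd, or that $p=2$ and $S$ has characteristic $2$. Let $A$ be a polynomial algebra over $\unit$ or over $\bP$, and let $g$ be a nonzero element of degree $d$ in the corresponding polynomial ring over $L$ or $P$. Then the filtered $A$-module $\Kos_A(g)$ has a multiplication for which $A\to\Kos_A(g)$ is a two-sided unit.
\end{lemma}

The argument is the usual one for quotients of $\MU$; compare \cite{Str99}.

\begin{proof}
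Put $C=\Kos_A(g)$ and $U=C\sqcup_AC$. We must extend the fold map $U\to C$ along the canonical map $U\to C\ot_AC$, whose cofiber is the tensor square of $\Si A\{d\}(1)$.

The transposition acts on this cofiber by $-1$. If $p$ is odd, then $U\to C\ot_AC$ therefore becomes an isomorphism on homotopy orbits for the transposition. The fold map factors through the homotopy orbits, so it extends.

If $p=2$, it is enough by base change to work over $\F_2$. The obstruction lies in $[\Si\unit\{2d\},A/g]$. This group vanishes, because by Proposition~\ref{pr:Coefficients}(2) the ring $A_*$ is a domain and $[\Si\unit\{2d\},A]=0$.
\end{proof}

The unit homotopies just obtained are homotopies under $A$, so finite and infinite tensor products inherit unital multiplications. In particular, $\BPGL{n}$ is an $\MGL$-ring under the assumption of the lemma.

\begin{lemma}\label{lem:KoszulMap}
In the situation of Lemma~\ref{lem:Product}, let $g_1,\ldots,g_s$ be nonzero elements of the polynomial ring, and let $g'_k=\sum_lc_{kl}g_l$ for $1\leq k\leq s'$. There is a filtered $A$-linear map $\Kos_A(g')\to\Kos_A(g)$ which is given on $\gr$ by
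\[
\theta'_{k_1}\cdots\theta'_{k_j}\longmapsto\Big(\sum_lc_{k_1l}\theta_l\Big)\cdots\Big(\sum_lc_{k_jl}\theta_l\Big),
\]
the product being taken in the exterior algebra.
\end{lemma}

\begin{proof}
Give $\Kos_A(g)$ the tensor product of the multiplications from Lemma~\ref{lem:Product}. The multiplication on $\gr\Kos_A(g_l)$ is determined by the unit, as this object vanishes in filtration $2$. So $\gr\Kos_A(g)$ is the exterior algebra.

Let $U$ be the cofiber of $(g_l)\colon\bigoplus_lA\{\abs{g_l}\}(1)\to A$. It is the coproduct under $A$ of the $\Kos_A(g_l)$, and so maps to $\Kos_A(g)$. The equation for $g'_k$ gives a map of cofibers $\Kos_A(g'_k)\to U$ under $A$ which sends $\theta'_k$ to $\sum_lc_{kl}\theta_l$. Now multiply the resulting maps $\Kos_A(g'_k)\to\Kos_A(g)$ together.
\end{proof}

\section{Curves and the Milnor basis}\label{sec:Curves}

\subsection{The group of \texorpdfstring{$p$}{p}-typical curves}

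Let $V=\Z_{(p)}[v_1,v_2,\ldots]$ and $I=(p,v_1,v_2,\ldots)$. Over $\Gamma=V[t_1,t_2,\ldots]$ there is a universal strict isomorphism of $p$-typical formal group laws
\[
\gamma\colon F'\to F,\qquad\gamma(T)={\sum_{i\geq0}}^{F}\,t_iT^{p^i},\qquad t_0=1.
\]
The logarithm of $F'$ has coefficients $\ell'_k=\sum_{i=0}^k\ell_it_{k-i}^{p^i}$. We write $w_k=\eta_R(v_k)$ for the Hazewinkel parameters of $F'$, with $w_0=p$. Recall that
\begin{equation}\label{eq:Invariant}
w_k\equiv v_k\mod(p,v_1,\ldots,v_{k-1}),
\end{equation}
so that $I\Gamma=(p,w_1,w_2,\ldots)$ \cite[\S4.3]{Rav04}.

By a \Def{curve} we mean a sequence $x=(x_1,x_2,\ldots)$ with $\abs{x_i}=p^i-1$. We identify it with the $p$-typical curve $\sum^F_{i\geq1}x_iT^{p^{i-1}}$ of $F$, whose logarithm is
\begin{equation}\label{eq:Log}
\sum_{k\geq1}\Big(\sum_{i=0}^{k-1}\ell_ix_{k-i}^{p^i}\Big)T^{p^{k-1}}.
\end{equation}
The $p$-typical curves form an abelian group under $F$ \cite[\S16]{Haz78}. We denote its operations by $\oplus$ and $\ominus$, and multiplication by $p$ in this group by
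\[
[p]x=(r_1(x),r_2(x),\ldots).
\]
Primes indicate the same constructions for $F'$. Composition with $\gamma$ is an isomorphism $\gamma_*$ from the curves of $F'$ to the curves of $F$. The sequences $v=(v_1,v_2,\ldots)$, $w=(w_1,w_2,\ldots)$, and $t=(t_1,t_2,\ldots)$ are curves.

\begin{lemma}\label{lem:Curves}
Give variables $x_i$ and $y_i$ the weight $p^i$, and give $\Gamma$ the weight $0$.
\begin{enumerate}
\item\label{it:Weight} The $k$th coordinates of $x\oplus y$, $\ominus x$, $[p]x$, and $\gamma_*x$ are polynomials of degree $p^k-1$, homogeneous of weight $p^k$. The first three have coefficients in $V$.
\item\label{it:ModI} Modulo $I$, we have $(x\oplus y)_k\equiv x_k+y_k$ and $(\gamma_*x)_k\equiv\sum_{i=0}^{k-1}t_ix_{k-i}^{p^i}$.
\item\label{it:r} We have $r_k(x)\equiv\sum_{j=0}^{k-1}v_jx_{k-j}^{p^j}$ modulo $I^2$.
\item\label{it:Key} We have $\gamma_*w=v\oplus[p]t$.
\item\label{it:w} We have $w_k\equiv pt_k$ modulo $(p^2,v_1,v_2,\ldots)$.
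\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) follows from \eqref{eq:Log} by induction on $k$. Part~(2) holds because, modulo $I$, both formal group laws are additive and $\gamma(T)=\sum t_iT^{p^i}$.

For~(3), recall that the $p$-series of $F$ is congruent to $\sum_{j\geq0}v_jT^{p^j}$ modulo $I^2$ \cite[A2.2.3, A2.2.4]{Rav04}. Apply this to each term $x_iT^{p^{i-1}}$. For power series with coefficients in $I$, formal and ordinary sums agree modulo $I^2$, and the claim follows.

For~(4), compare logarithms. By \eqref{eq:Hazewinkel} and \eqref{eq:Log}, the coefficients of $T^{p^{k-1}}$ in the logarithms of $\gamma_*w$, $v$, and $t$ are $p\ell'_k$, $p\ell_k$, and $\ell'_k-\ell_k$.

For~(5), setting $v_1=v_2=\cdots=0$ gives $\ell'_k=t_k$. Then \eqref{eq:Hazewinkel} for $F'$ reads $w_k=pt_k-\sum_{0<i<k}t_iw_{k-i}^{p^i}$, and we conclude by induction.
\end{proof}

Relations of the shape in part~(3) are familiar from the Brown--Peterson homology of $\Omega^2S^3$; see \cite{Rav93}.

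\subsection{The summands}

Let $\unit[x]=\unit[x_1,x_2,\ldots]$, where $x_i$ has degree $p^i-1$ and weight $p^i$. This is an $E_\infty$ algebra in weight-graded objects of $\cM$. Since $r_k=r_k(x)$ is homogeneous of weight $p^k$, Koszul objects on the $r_k$ can be formed in weight-graded objects.

\begin{definition}\label{def:N}
For $m\geq0$, let $\bN^m_\nu$ be the filtered objects defined by the weight decomposition
\[
\Kos_{\unit[x]}(r_{m+1},r_{m+2},\ldots)=\bigoplus_{\nu\geq0}\bN^m_\nu.
\]
Let $N^m_\nu$ be the colimit of $\bN^m_\nu$, and put $N^{-1}_\nu=N^0_\nu/p$.
\end{definition}

The object $\gr\bN^m_\nu$ is free on the finitely many monomials $x^\alpha\theta_{k_1}\cdots\theta_{k_j}$ of weight $\nu$, where $m<k_1<\cdots<k_j$ and $\theta_k$ has weight $p^k$. Such a monomial has the bidegree and the weight of the Milnor monomial $\xi^\alpha\tau_{k_1}\cdots\tau_{k_j}$. Passing from $N^0_\nu$ to $N^{-1}_\nu$ adds the monomials containing $\tau_0$. This is the cell structure described in the introduction.

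\begin{example}
All $r_k$ vanish over $\MM\F_p$, as does $p$. Hence $\bigoplus_\nu\MM\F_p\ot N^{-1}_\nu$ is free on the Milnor monomials; it is the source of $\Psi$.

Over $\MM\Z_{(p)}$ the formal group law is additive, so $r_k=px_k$. Hence $\MM\Z_{(p)}\ot N^0_\nu$ is a finite sum of suspensions of $\MM\F_p$ for $\nu>0$.

In general, $N^m_\nu$ is free for $m\geq0$ and $\nu<p^{m+1}$. In weight $p^{m+1}$, a single cell is attached to a free module along $r_{m+1}\equiv px_{m+1}+v_1x_m^p+\cdots+v_mx_1^{p^m}$.
\end{example}

\subsection{A Koszul model for the cooperations}

The $p$-typification of the universal strict isomorphism is classified by a map $\Gamma\to P$, compatible with both units. Put
\[
h_i=\eta_R(a_i)\quad(i\text{ ordinary}),\qquad e_k=\eta_R(a_{p^k-1}),\qquad\fh=(h_i: i\text{ ordinary})\subset P.
\]
Modulo decomposables and $L_+$, the elements $h_i$ and $t_j$ are unit multiples of $b_i$ and $b_{p^j-1}$. So they are polynomial generators of $P$ over $L$, and $P/\fh=L[t_1,t_2,\ldots]=L[t]$. By Lemma~\ref{lem:Realize} and passage to the colimit, the $\bP$-module $\bT=\bP/(h_i: i\text{ ordinary})$ realizes $L[t]$.

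\begin{notation}
For $m\geq0$, let $\bX^m=\bT\ot_\bP\Kos_\bP(e_{m+1},e_{m+2},\ldots)$. The colimit of $\bX^m$ is $\MGL\sm\BPGL{m}$, and $\gr\bX^m$ is free on the monomials $t^\alpha\theta_{k_1}\cdots\theta_{k_j}$ with $m<k_1<\cdots<k_j$.
\end{notation}

We have $\eta_R(L_+)\subset(p,L_+)+\fh$, and $a_{p^k-1}-v_k$ is decomposable. Lemma~\ref{lem:Curves}\eqref{it:w} therefore gives
\begin{equation}\label{eq:e}
e_k\equiv pt_k\mod(p^2,L_+)+\fh.
\end{equation}

\section{Flat covers of graded rings}\label{sec:Covers}

Throughout this section and Section~\ref{sec:Division}, fix integers $K>m\geq0$ and put
\[
D=(m+1)p^K,\qquad\cO=\Z_{(p)}[\varpi]/(\varpi^D-p).
\]
A curve $x$ is \Def{short} if $x_k=0$ for $m<k\leq K$.

A \Def{connected ring} is a commutative $\cO$-algebra $B$, graded by the non-negative rationals, such that $B_0$ is a nonzero quotient of $\cO$ and each $\bigoplus_{d\leq d_0}B_d$ is finite over $\cO$. Its homogeneous maximal ideal $\fm_B$ has residue field $\F_p$.

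\begin{definition}
A \Def{cover} of a connected ring $B$ is an algebra
\[
B'=B[z_1,\ldots,z_a]/(G_1,\ldots,G_b),
\]
where the $z_i$ and $G_l$ are homogeneous of positive degrees, and the reductions of the $G_l$ modulo $\fm_B$ form a regular sequence in $\F_p[z_1,\ldots,z_a]$.
\end{definition}

\begin{lemma}\label{lem:Cover}
\begin{enumerate}
\item The sequence $G_1,\ldots,G_b$ is regular in $B[z]$. Each quotient $B[z]/(G_1,\ldots,G_l)$ is free over $B$, with a basis containing $1$.
\item A cover of a cover is a cover.
\item Covers lift along surjections of connected rings.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the $l$th quotient is free. Multiplication by $G_{l+1}$ on it is injective modulo $\fm_B$. By the graded Nakayama lemma it is injective with free cokernel, and any lift of a basis modulo $\fm_B$ is a basis. This proves~(1). For~(2), concatenate the two presentations and apply~(1) over $B'/\fm_BB'$. For~(3), lift the coefficients of the $G_l$.
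\end{proof}

\begin{definition}
A \Def{pair} $(B,J)$ consists of a connected ring and a homogeneous ideal with $\varpi\in J\subset\fm_B$. A \Def{cover} of $(B,J)$ is a pair $(B',J')$ such that $B'$ is a cover of $B$, the ideal $J'$ contains $JB'$, and $B/J\to B'/J'$ has a $B$-linear retraction.
\end{definition}

Covers of pairs can be composed. The next lemma says that, after passing to covers, short curves are closed under subtraction up to multiples of $p$.

\begin{lemma}\label{lem:Subtract}
Let $(B,J)$ be a pair with a graded ring map $V\to B$, and let $u$ and $u'$ be short curves with coordinates in $J$. There are a cover $(B',J')$ and a curve $y$ with coordinates in $J'$ such that $u\ominus u'\oplus[p]y$ is short.
\end{lemma}

\begin{proof}
The ring of $p$-typical Witt vectors acts on $p$-typical curves, with $z=(z_0,z_1,\ldots)$ acting as the Cartier operator $\sum_s\mathbf V^s[z_s]\mathbf F^s$. Let $\iota_i(z)$ be the result of applying this operator to the curve $T$ and then substituting $T^{p^{i-1}}$ for $T$. The logarithm of $\iota_i(z)$ is
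\[
\sum_{j\geq0}\ell_j\big(z_0^{p^j}+pz_1^{p^{j-1}}+\cdots+p^jz_j\big)T^{p^{i+j-1}}.
\]
From this formula, $\iota_i$ is additive and sends a Teichm\"uller vector $[c]$ to $cT^{p^{i-1}}$. The $k$th coordinate of $\iota_i(z)$ is a polynomial in $z_0,\ldots,z_{k-i}$ without constant term. It has degree $p^k-1$ if $\abs{z_s}=p^s(p^i-1)$.

For $1\leq i\leq m$, adjoin to $B$ variables $z_{i,0},\ldots,z_{i,K-1}$ of these degrees. Form the Witt vectors
\[
z_i=(z_{i,0},\ldots,z_{i,K-1},0,\ldots),\qquad c_i=[u_i]-[u'_i]+p\cdot z_i,
\]
and let $B'$ be the quotient by the components $c_{i,1},\ldots,c_{i,K}$ of all the $c_i$. Modulo $J$ we have $c_{i,s}=z_{i,s-1}^p$. Thus $B'$ is a cover, and the ideal $J'$ generated by $J$ and the new variables satisfies $B'/J'=B/J$.

Put $y=\iota_1(z_1)\oplus\cdots\oplus\iota_m(z_m)$. In the first $K$ coordinates we have
\[
u\ominus u'\oplus[p]y=\bigoplus_{i=1}^m\iota_i(c_i)=\bigoplus_{i=1}^m\iota_i([c_{i,0}])=(c_{1,0},\ldots,c_{m,0},0,\ldots).\qedhere
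\]
\end{proof}

We can now construct the change of variables. The proof uses Proposition~\ref{pr:Division}, which is established in Section~\ref{sec:Division}.

\begin{proposition}\label{pr:Change}
Let $(B,J)$ be a pair with a graded ring map $\Gamma\to B$ sending $I$ into $J$. Assume that $F$ and $F'$ are both truncated at height $m$ over $B$. There are a cover $(B',J')$ and a curve $t'$ over $B'$ such that
\[
t'_k\equiv t_k\mod J'\quad\text{for all }k,\qquad r_k(t')=0\quad\text{for }m<k\leq K.
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{pr:Division} first to $\gamma$ and then to the identity of $F$. On a cover we obtain curves $y$ and $y'$ such that
\[
u=\gamma_*w\oplus[p]y\qquad\text{and}\qquad u'=v\oplus[p]y'
\]
are short. The coordinates of $y$, $y'$, $u$, and $u'$ lie in the ideal of that cover. On a further cover $(B',J')$, Lemma~\ref{lem:Subtract} gives a curve $y''$ with coordinates in $J'$ such that $u\ominus u'\oplus[p]y''$ is short. By Lemma~\ref{lem:Curves}\eqref{it:Key}, this short curve is $[p]t'$ for $t'=t\oplus y\ominus y'\oplus y''$.
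\end{proof}

\section{Splitting of the cooperations}\label{sec:Splitting}

\begin{theorem}\label{thm:Main}
Assume that $p$ is odd, or that $p=2$ and $S$ has characteristic $2$. Let $m\geq0$, and let $E$ be an $\MGL$-ring over $S$ which is truncated at height $m$. There are maps of $\MGL$-modules $N^m_\nu\to E\sm\BPGL{m}$ which, extended by the multiplication of $E$, induce an isomorphism
\[
\bigoplus_{\nu\geq0}E\ot N^m_\nu\xrightarrow{\ \cong\ }E\sm\BPGL{m}.
\]
If $E$ is an $E_1$ algebra over $\MGL$, this is an isomorphism of $E$-modules.
\end{theorem}

\begin{proof}
Let $f_k=v_k-q_k\in L$, for $k>m$, be the elements that vanish in $E_*$. In the first three steps we fix $K>m$.

\smallskip
\emph{Step 1: the change of variables.} Consider the pair
\[
B=\cO\ot P/\big(\fh+(e_k,f_k: k>m)\big),\qquad J=(\varpi,L_+).
\]
We have $B/J=P/((p,L_+)+\fh)=\F_p[t]$. Over $B$, both $F$ and $F'$ are truncated at height $m$. Let $(B',J')$ and $t'$ be as in Proposition~\ref{pr:Change}. Lift $B'$ to a cover
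\[
P'=(\cO\ot P)[z]/(G_1,\ldots,G_b),
\]
and lift $t'_1,\ldots,t'_K$ to $P'$, keeping their names. The ring $P'$ is free over $P$. Let $\rho\colon P'\to B'/J'\to\F_p[t]$ be given by a retraction of the cover. It is $P$-linear, so it lifts to a $P$-linear map $\pr\colon P'\to P$. For $c\in P'$ we have
\begin{equation}\label{eq:Rho}
\rho(1)=1,\qquad\rho(\varpi c)=0,\qquad\rho(t'_ic)=t_i\rho(c).
\end{equation}

Let $m<k\leq K$. Since $r_k(t')$ vanishes in $B'$ and has degree $p^k-1$, there are $c_{kl}\in P'$ with
\begin{equation}\label{eq:Relation}
r_k(t')\equiv\sum_{l=m+1}^kc_{kl}e_l\mod(f_{m+1},\ldots,f_K)+(h_i: i<p^K\text{ ordinary}).
\end{equation}
The element $c_{kk}$ has degree $0$, so it lies in $\cO$. We claim that
\begin{equation}\label{eq:Diagonal}
c_{kk}\equiv1\mod\varpi.
\end{equation}
Apply $\pr$ to \eqref{eq:Relation} and reduce to $P/((p^2,L_+)+\fh)=(\Z/p^2)[t]$. By Lemma~\ref{lem:Curves}\eqref{it:r} and \eqref{eq:Rho}, the left side becomes $pt_k$. By \eqref{eq:e}, the right side becomes $p\sum_l\pr(c_{kl})t_l$. Hence $t_k=\sum_l\rho(c_{kl})t_l$ in $\F_p[t]$. The terms with $l<k$ are decomposable, so $\rho(c_{kk})=1$, as claimed.

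\smallskip
\emph{Step 2: a triangular matrix.} For a monomial $x^\alpha$ in $x_1,\ldots,x_K$ and indices $m<k_1<\cdots<k_j\leq K$, put
\[
\phi_K(x^\alpha\theta_{k_1}\cdots\theta_{k_j})=\pr\Big((t')^\alpha\Big(\sum_lc_{k_1l}\theta_l\Big)\cdots\Big(\sum_lc_{k_jl}\theta_l\Big)\Big)\in L[t]\ot\Lambda(\theta_{m+1},\theta_{m+2},\ldots).
\]
Here $\pr$ is applied to the coefficients, and the result is reduced modulo $\fh$. By \eqref{eq:Rho} and \eqref{eq:Diagonal}, modulo $(p,L_+)$ we have
\begin{equation}\label{eq:Triangular}
\phi_K(x^\alpha\theta_{k_1}\cdots\theta_{k_j})\equiv t^\alpha\theta_{k_1}\cdots\theta_{k_j}+(\text{terms whose exterior factor has smaller degree}).
\end{equation}

\smallskip
\emph{Step 3: realization.} Let $A=\bP[\varpi,z,x_1,\ldots,x_K]$, where $\varpi$ is now a variable of degree $0$. Choose lifts of the $G_l$, $t'_i$, and $c_{kl}$ to $P[\varpi,z]$, and consider the finite sequences
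\begin{gather*}
g=(\varpi^D-p,\ G_1,\ldots,G_b,\ x_1-t'_1,\ldots,x_K-t'_K),\qquad h=(h_i: i<p^K\text{ ordinary}),\\
e=(e_{m+1},\ldots,e_K),\qquad f=(f_{m+1},\ldots,f_K),\qquad r=(r_{m+1}(x),\ldots,r_K(x)).
\end{gather*}
By Lemmas~\ref{lem:Cover}(1) and~\ref{lem:Realize}, the $A$-module $A/g$ realizes $P'$. It is therefore the free $\bP$-module on a $P$-basis of $P'$, and $\pr$ is induced by a $\bP$-linear map $A/g\to\bP$.

By \eqref{eq:Relation}, each term of $r$ is a linear combination of the terms of $f,h,g,e$ in $P[\varpi,z,x]$, with coefficient $c_{kl}$ at $e_l$. Lemma~\ref{lem:KoszulMap} gives the second of the following filtered maps:
\[
\Kos_{\unit[x_1,\ldots,x_K]}(r)\longrightarrow\Kos_A(r)\longrightarrow\Kos_\unit(f)\ot\Kos_\bP(h)\ot_\bP\Kos_A(g)\ot_\bP\Kos_\bP(e).
\]
Every filtered object maps to its colimit, placed in filtration $0$. So we also have filtered maps
\[
\Kos_\unit(f)\to\unit/f\to E,\qquad\Kos_\bP(h)\to\bP/h\to\bT,\qquad\Kos_A(g)\to A/g\to\bP.
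\]
The map $\unit/f\to E$ is the product of extensions of the unit of $E$ over the $\unit/f_k$. On $\gr$, these three maps kill every monomial containing an exterior generator belonging to $f$, $h$, or $g$. Composing, and including $e$ into the infinite sequence, we get a filtered map
\[
\Phi_K\colon\Kos_{\unit[x_1,\ldots,x_K]}(r)\longrightarrow E\ot\bX^m.
\]
By construction, $\gr\Phi_K$ is the map defined by the matrix $\phi_K$, followed by the unit of $E$.

\smallskip
\emph{Step 4: assembling the weights.} For each $\nu$, choose $K>m$ with $p^K\geq\nu$. Then $\bN^m_\nu$ is a summand of the source of $\Phi_K$, and we restrict $\Phi_K$ to it. No compatibility between different $K$ is needed. Summing over $\nu$ and using the multiplication of $E$, we obtain a filtered map
\begin{equation}\label{eq:Filtered}
\bigoplus_\nu E\ot\bN^m_\nu\longrightarrow E\ot E\ot\bX^m\longrightarrow E\ot\bX^m.
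\end{equation}
As the multiplication is unital, its associated graded is $E\ot\phi$ for an $L$-linear map
\[
\phi\colon L[x]\ot\Lambda(\theta_{m+1},\theta_{m+2},\ldots)\longrightarrow L[t]\ot\Lambda(\theta_{m+1},\theta_{m+2},\ldots)
\]
which satisfies \eqref{eq:Triangular} on every monomial. There are finitely many monomials in each degree, so $\phi$ is an isomorphism modulo $(p,L_+)$. By the graded Nakayama lemma, $\phi$ is an isomorphism. Hence so is \eqref{eq:Filtered}. Its colimit is the map in the statement, since $E\ot(\MGL\sm\BPGL{m})=E\sm\BPGL{m}$. If $E$ is an $E_1$ algebra, the map is $E$-linear by construction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:IntroCharP} and~\ref{thm:IntroGeneral}]
For $m\geq0$, apply Theorem~\ref{thm:Main} to $E=\BPGL{n}$. In characteristic $p$ we use the $E_\infty$ structure pulled back from $\F_p$ (Proposition~\ref{pr:Coefficients}). For odd $p$ and a general base we use Lemma~\ref{lem:Product}. The case $m=-1$ is obtained from the case $m=0$ by taking the cofiber of $p$.

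For the classical statement, replace $\SH(S)$ by the category of spectra, $\MGL$ by $\MU$, and $\Si^{2d,d}$ by $\Si^{2d}$. The proof of Theorem~\ref{thm:Main} uses three properties of $\MGL$: the graded $E_\infty$ structure on its periodization, the computation of $\bP$, and, for $p=2$, the vanishing in the proof of Lemma~\ref{lem:Product}. All three hold for $\MU$, the last because $\pi_*\MU$ is the Lazard ring and lies in even degrees. Finally, $\BP{n}$ admits $E_1$ algebra structures over $\MU$ \cite{Ang08}, and we may use any of them.
\end{proof}

The decomposition passes to higher smash powers, which are the terms of the Adams resolution, and to cohomology operations.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:Main}, for every $s\geq1$ we have
\[
E\sm\BPGL{m}^{\sm s}\cong\bigoplus_{\nu_1,\ldots,\nu_s}E\ot N^m_{\nu_1}\ot\cdots\ot N^m_{\nu_s}.
\]
If $E$ is an $E_1$ algebra over $\MGL$, then naturally in the $E$-module $M$ we have
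\[
[\BPGL{m},M]_{\SH(S)}\cong\prod_\nu[N^m_\nu,M]_{\MGL}.
\]
\end{corollary}

\begin{proof}
Write the left side of the first formula as $E\ot(\MGL\sm\BPGL{m})^{\ot s}$, and apply the theorem to one factor at a time. The second formula follows by adjunction.
\end{proof}

\section{Optimality of the range}\label{sec:Sharp}

\begin{proposition}\label{pr:Sharp}
Let $S$ be nonempty, let $0\leq m<n$, and give $E=\BPGL{n}$ any unital multiplication. No family of maps $M_i\to E\sm\BPGL{m}$ from compact $\MGL$-modules induces an isomorphism $\bigoplus_iE\ot M_i\cong E\sm\BPGL{m}$.
\end{proposition}

\begin{proof}
Suppose that such a family exists. By base change we may assume that $S$ is a field. Proposition~\ref{pr:Coefficients}(1) and the long exact sequences of the defining cofibers give
\[
R:=E_*=\Z_{(p)}[v_1,\ldots,v_n],\qquad C:=(E\sm\BPGL{m})_*=R[t]/(e_k: k>m).
\]
The module $\MGL\sm\BPGL{m}$ is built from cells $\Si^j\unit\{d\}$ with $j\geq0$. By compactness, the inclusion of the summand $E\ot M_i$ factors through $E\ot Z$ for a finite subcomplex $Z$. The $R$-module $(E\ot Z)_*$ is generated by the cells with $j=0$. Its retract $(E\ot M_i)_*$ is thus finitely generated, and $C$ is a direct sum of finitely generated $R$-modules.

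Let $\fp=(p,v_1,\ldots,v_{n-1})\subset R$. By \eqref{eq:Invariant} we have $e_n\equiv v_n$ modulo $\fp$, and $e_n=0$ in $C$ because $n>m$. So $C_\fp/\fp C_\fp=0$. Nakayama's lemma, applied to each summand, gives $C_\fp=0$ and hence $C\ot\Q=0$. On the other hand, \eqref{eq:e} shows that the relation $e_k=0$ rationally expresses $t_k$ in terms of the earlier variables. So $C\ot\Q=(R\ot\Q)[t_1,\ldots,t_m]$ is a nonzero free $R\ot\Q$-module. Its localization at $\fp$ is then nonzero, a contradiction.
\end{proof}

\section{Division of curves by \texorpdfstring{$p$}{p}}\label{sec:Division}

We keep the notation of Section~\ref{sec:Covers}. It remains to show that $\gamma_*w$ becomes divisible by $p$ on a cover, up to a short remainder. The equations for the quotient will form a regular sequence because of the following lemma.

\begin{lemma}\label{lem:BR}
Let $Q=\F_p[Y_0,\ldots,Y_m]$, and let $Q_j$ be the space of forms of degree $j$ in the standard grading. Let $d_1,\ldots,d_K$ be positive integers with sum at most $D$. Then the following linear map is surjective:
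\[
\bigoplus_{i=1}^KQ_{D-d_i}\longrightarrow\bigoplus_{k=m+1}^KQ_D,\qquad(\zeta_i)_i\longmapsto\Big(\sum_{j=0}^mY_j^{d_{k-j}}\zeta_{k-j}\Big)_k.
\]
\end{lemma}

\begin{proof}
The formula defines a map of graded $Q$-modules $\bigoplus_iQ(-d_i)\to Q^{K-m}$. Its matrix has entry $Y_{k-i}^{d_i}$ in row $k$ and column $i$ if $0\leq k-i\leq m$, and zero otherwise. At a point of affine space other than the origin, let $j$ be the largest index with $Y_j\neq0$. The columns $m+1-j,\ldots,K-j$ then form a triangular matrix with nonzero diagonal.

So the cokernel has finite length, and the ideal of maximal minors has depth $m+1=K-(K-m)+1$. The Buchsbaum--Rim complex is therefore a graded free resolution of the cokernel \cite[Theorem~A2.10]{Eis95}. Since $Q^{K-m}$ is generated in degree $0$, the degree of each generator in this complex is a sum of the $d_i$ over a set of distinct indices, and so is at most $D$. If $H(T)$ is the Hilbert series of the cokernel, then $H(T)$ is a polynomial and $(1-T)^{m+1}H(T)$ has degree at most $D$. Hence the cokernel vanishes in degree $D$.
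\end{proof}

\begin{proposition}\label{pr:Division}
Let $(B,J)$ be a pair with a graded ring map $\Gamma\to B$ sending $I$ into $J$. Assume that $F'$ is truncated at height $m$ over $B$. There are a cover $(B',J')$ and a curve $y$ with coordinates in $J'$ such that $\gamma_*w\oplus[p]y$ is short.
\end{proposition}

\begin{proof}
For $\beta\in\N^{m+1}$, write $\len\beta=\beta_0+\cdots+\beta_m$. Let $\delta_0,\ldots,\delta_m$ be the standard basis of $\N^{m+1}$, and put $d_i=D/p^i$ for $1\leq i\leq K$. The $d_i$ are positive integers with sum less than $D$.

\smallskip
\emph{Step 1: the unknown curve.} Put $Y_0=\varpi$. Adjoin variables $Y_1,\ldots,Y_m$ of degrees $\abs{Y_j}=(1-p^{-j})/D$, and variables $z_{i,\beta}$ for $1\leq i\leq K$ and $\len\beta=D-d_i$. Let
\[
\widetilde B=B[Y_1,\ldots,Y_m,z_{i,\beta}]/(Y_j^{Dp^j}-w_j: 1\leq j\leq m),\qquad\fn=(Y_0,\ldots,Y_m)\subset\widetilde B.
\]
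The relation $w_j=Y_j^{Dp^j}$ also holds for $j=0$. Define a curve $x$ of $F'$ by
\[
x_i=\sum_{\len\beta=D-d_i}z_{i,\beta}Y^{p^i\beta}\in\fn^{D(p^i-1)}\quad(i\leq K),\qquad x_i=0\quad(i>K).
\]
The requirement $\abs{x_i}=p^i-1$ fixes the degree of $z_{i,\beta}$. This degree is positive, since $\abs{Y_j}<1/D$ for all $j$. Put
\[
s=w\oplus'[p]'x,\qquad y=\gamma_*x,\qquad u=\gamma_*s=\gamma_*w\oplus[p]y.
\]
The coordinates of $y$ lie in $\fn$. We will impose equations that make $u$ short.

\smallskip
\emph{Step 2: estimates.} For $1\leq k\leq K$, let $\fb_k\subset\fn^{Dp^k}$ be the ideal generated by the monomials $Y^{p^k\beta}$ with $\len\beta=D$. If $\len\mu=D(p^k+1)$, then
\[
\sum_{j=0}^m\lfloor\mu_j/p^k\rfloor\geq D+D/p^k-(m+1)\geq D
\]
by the choice of $D$. Hence
\begin{equation}\label{eq:Rounding}
\fn^{D(p^k+1)}\subset\fn\fb_k.
\end{equation}
Since $p\in\fn^D$, the cross terms in the $p^i$th power of an element of $\fb_{k-i}$ lie in $\fn^{D(p^k+1)}$. So that power lies in $\fb_k$.

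For $j\leq m$ we have $w_j\in\fn^{D(\abs{w_j}+1)}$. For $k>m$, the element $w_k$ is a $\Z_{(p)}$-linear combination of products of at least two factors among $w_1,\ldots,w_m$, so
\begin{equation}\label{eq:Tail}
w_k\in\fn^{D(\abs{w_k}+2)}=\fn^{D(p^k+1)}\qquad(k>m).
\end{equation}
It follows that $\eta_R$ sends an element of $I^c\subset V$ of degree $d$ into $\fn^{D(d+c)}$. In particular $I\widetilde B\subset\fn^D$.

Now $r'_k(x)$ has degree $p^k-1$, and $x_i\in\fn^{D\abs{x_i}}$. A term of $r'_k(x)$ whose coefficient comes from $I^c$ thus lies in $\fn^{D(p^k-1+c)}$. By Lemma~\ref{lem:Curves}\eqref{it:r} and \eqref{eq:Tail}, modulo $\fn^{D(p^k+1)}$ we get
\begin{equation}\label{eq:Leading}
r'_k(x)\equiv\sum_{j=0}^{\min(m,k-1)}w_jx_{k-j}^{p^j}\equiv\sum_{\len\beta=D}H_{k,\beta}Y^{p^k\beta},\qquad H_{k,\beta}=\sum_{j=0}^{\min(m,k-1)}z_{k-j,\,\beta-d_{k-j}\delta_j}^{p^j}.
\end{equation}
In $H_{k,\beta}$ we omit the terms whose multi-index has a negative entry. The second congruence holds because the cross terms are divisible by $p$, and $w_j=Y^{p^kd_{k-j}\delta_j}$.

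Both $w_i$ and $r'_i(x)$ lie in $\fn^{Dp^i}$. A polynomial of weight $p^k$ in such elements lies in $\fn^{Dp^k}$, and it lies in $\fn^{D(p^k+1)}$ if its coefficients are in $I\widetilde B$. Parts \eqref{it:Weight} and \eqref{it:ModI} of Lemma~\ref{lem:Curves} therefore give, modulo $\fn^{D(p^k+1)}$,
\[
s_k\equiv w_k+r'_k(x),\qquad u_k\equiv s_k+\sum_{i=1}^{k-1}t_is_{k-i}^{p^i}.
\]
By \eqref{eq:Rounding}--\eqref{eq:Leading}, the first congruence shows that $s_k\in\fb_k$ for all $k\leq K$. Hence $t_is_{k-i}^{p^i}\in\fm_B\fb_k$ for $i\geq1$. For $m<k\leq K$ we can thus write
\begin{equation}\label{eq:G}
u_k=\sum_{\len\beta=D}G_{k,\beta}Y^{p^k\beta},\qquad G_{k,\beta}\equiv H_{k,\beta}\mod\fm_B\widetilde B+\fn,
\end{equation}
with homogeneous coefficients $G_{k,\beta}$. Their degrees are positive, because
\[
\abs{Y^{p^k\beta}}\leq p^k(1-p^{-m})<p^k-1\qquad(k>m).
\]

\smallskip
\emph{Step 3: the cover.} Let $B'$ be the quotient of $\widetilde B$ by all the $G_{k,\beta}$ with $m<k\leq K$. By \eqref{eq:G}, the curve $u$ is short over $B'$.

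To see that $B'$ is a cover of $B$, reduce its defining equations modulo $\fm_B$. They are homogeneous of positive degrees, so they form a regular sequence if the codimension of their zero locus equals their number. The first $m$ equations force $Y_1=\cdots=Y_m=0$, and the others then become $H_{k,\beta}=0$. Make the substitution $z_{i,\beta}=\zeta_{i,\beta}^{p^i}$, which is a finite bijective morphism. It gives
\[
H_{k,\beta}=\Big(\sum_{j=0}^m\zeta_{k-j,\,\beta-d_{k-j}\delta_j}\Big)^{p^k}.
\]
If we put $\zeta_i=\sum_\beta\zeta_{i,\beta}Y^\beta$, the linear forms in parentheses are the coordinates of the map in Lemma~\ref{lem:BR}. That map is surjective, so the forms are linearly independent, and the zero locus has the required codimension.

Finally, let $J'$ be generated by $J$ and $Y_1,\ldots,Y_m$. It contains the coordinates of $y$. Since $w_1,\ldots,w_m\in J$, we have $B'/J'=(B/J)[z_{i,\beta}]/(G_{k,\beta})$. By the preceding paragraph this is a cover of $B/J$, and Lemma~\ref{lem:Cover}(1) provides the retraction onto $B/J$.
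\end{proof}

\begin{thebibliography}{MPT25}

\bibitem[AE25]{AE25} T.~Annala and E.~Elmanto, \emph{Motivic Steenrod operations at the characteristic via infinite ramification}, arXiv:2506.05585.

\bibitem[AL17]{AL17} V.~Angeltveit and J.~A. Lind, \emph{Uniqueness of $BP\langle n\rangle$}, J. Homotopy Relat. Struct. \textbf{12} (2017).

\bibitem[Ang08]{Ang08} V.~Angeltveit, \emph{Topological Hochschild homology and cohomology of $A_\infty$ ring spectra}, Geom. Topol. \textbf{12} (2008).

\bibitem[BH21]{BH21} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

\bibitem[BH26]{BH26} T.~Bachmann and M.~J. Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem[Cul19]{Cul19} D.~L. Culver, \emph{On $BP\langle2\rangle$-cooperations}, Algebr. Geom. Topol. \textbf{19} (2019).

\bibitem[Eis95]{Eis95} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

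\bibitem[FS]{FS} M.~Frankland and M.~Spitzweck, \emph{Towards the dual motivic Steenrod algebra in positive characteristic}, arXiv:1711.05230.

\bibitem[GL00]{GL00} T.~Geisser and M.~Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. \textbf{139} (2000).

\bibitem[Haz78]{Haz78} M.~Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.

\bibitem[HK{\O}17]{HKO17} M.~Hoyois, S.~Kelly, and P.~A. {\O}stv{\ae}r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem[Hoy15]{Hoy15} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. \textbf{702} (2015).

\bibitem[Kan81]{Kan81} R.~M. Kane, \emph{Operations in connective $K$-theory}, Mem. Amer. Math. Soc. \textbf{34} (1981), no.~254.

\bibitem[Mah81]{Mah81} M.~Mahowald, \emph{$bo$-resolutions}, Pacific J. Math. \textbf{92} (1981).

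\bibitem[MPT25]{MPT25} J.~Morris, S.~Petersen, and E.~Tatum, \emph{Splittings of truncated motivic Brown--Peterson cooperations algebras}, preprint, 2025.

\bibitem[NS{\O}09]{NSO09} N.~Naumann, M.~Spitzweck, and P.~A. {\O}stv{\ae}r, \emph{Motivic Landweber exactness}, Doc. Math. \textbf{14} (2009).

\bibitem[Qui72]{Qui72} D.~Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. \textbf{96} (1972).

\bibitem[Rav93]{Rav93} D.~C. Ravenel, \emph{The homology and Morava $K$-theory of $\Omega^2SU(n)$}, Forum Math. \textbf{5} (1993).

\bibitem[Rav04]{Rav04} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem[Spi10]{Spi10} M.~Spitzweck, \emph{Relations between slices and quotients of the algebraic cobordism spectrum}, Homology Homotopy Appl. \textbf{12} (2010).

\bibitem[Spi18]{Spi18} M.~Spitzweck, \emph{A commutative $\mathbb{P}^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. \textbf{157} (2018).

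\bibitem[Str99]{Str99} N.~P. Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. \textbf{351} (1999).

\bibitem[Tat22]{Tat22} E.~Tatum, \emph{A spectrum-level splitting of the $BP\langle2\rangle$-cooperations algebra}, preprint, 2022.

\bibitem[Voe02]{Voe02} V.~Voevodsky, \emph{Open problems in the motivic stable homotopy theory, I}, in: Motives, polylogarithms and Hodge theory, Part~I, International Press, 2002.

\bibitem[Voe03]{Voe03} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003).

\bibitem[Voe10]{Voe10} V.~Voevodsky, \emph{Motivic Eilenberg--MacLane spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{112} (2010).

\end{thebibliography}

\end{document}
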